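\documentclass[oneside,12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\PR}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scl}{\mathcal{G}}
\newcommand{\sclodd}{\mathcal{G}^{\mathrm{odd}}}
\newcommand{\scleven}{\mathcal{G}^{\mathrm{even}}}
\newcommand{\sclhyp}{\mathcal{G}^{\mathrm{hyp}}}

\begin{document}

\title{Subcanonical points on covers of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The locus in $\mathcal{M}_{g,1}$ where $(2g-2)p$ is a canonical divisor has
three components when $g\geq 4$. Bullock used limit linear series to find the
Weierstrass gaps at a general point of each. We give a short proof of his
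theorem with no degeneration and no induction. The required curves are
$u=x^n(x-1)^{\pm1}$, where $u$ is an elliptic function with one zero and one
pole, both of order $n$, and we read off their gaps from explicit differentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\C$, and all curves are complete. We write $h^0(D)$ for
$h^0(C,\mathcal{O}_C(D))$.

\begin{defn}
A point $p$ on a smooth curve $C$ of genus $g\geq 2$ is \emph{subcanonical} when
some holomorphic differential on $C$ has divisor $(2g-2)p$.
\end{defn}

Such pairs $(C,p)$ form a subvariety $\scl_g\subseteq\mathcal{M}_{g,1}$. For
$g\geq4$ its irreducible components are the loci $\sclhyp_g$, $\sclodd_g$ and
$\scleven_g$ described in Section \ref{previous}.

\subsection{Main results}
We give a new proof of the main theorem of \cite{Bul}.

\begin{thm*}[Bullock]
For every $g\geq 4$, the set of Weierstrass gaps is
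\begin{enumerate}
\item $\{1,3,5,\ldots,2g-1\}$ at a general point of $\sclhyp_g$,
\item $\{1,2,\ldots,g-1,\,2g-1\}$ at a general point of $\sclodd_g$, and
\item $\{1,2,\ldots,g-2,\,g,\,2g-1\}$ at a general point of $\scleven_g$.
\end{enumerate}
\end{thm*}

The difficulty is to produce, in each genus, one smooth pointed curve with the
gaps in (2) and one with the gaps in (3). Lemma \ref{construction} writes down
both at once. It uses only the branches of the plane curve $\xi^r=\eta^s$ and the
basic facts about divisors on an elliptic curve. The proof of the theorem is in
Section \ref{generalcase}, and Section \ref{lowgenus} gives plane equations for
two of the curves.

\subsection{Weierstrass points}
An integer $k\geq1$ is a \emph{non-gap} at $p$ if some meromorphic function has
polar divisor $kp$, and a \emph{gap} otherwise. A sum of non-gaps is a non-gap.
By Riemann--Roch, $k$ is a gap exactly when some holomorphic differential has
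order $k-1$ at $p$. Hence there are $g$ gaps
$\ell_0<\cdots<\ell_{g-1}\leq 2g-1$, and $2g-1$ is among them exactly when $p$ is
subcanonical. The numbers $\alpha_i=\ell_i-i-1$ form the \emph{ramification
sequence} at $p$.

\subsection{Theta characteristics}
When $p$ is subcanonical, $\mathcal{O}_C((g-1)p)$ is a square root of $K_C$, that
is, a \emph{theta characteristic}. The point $p$ is called \emph{odd} or
\emph{even} according to the parity of $h^0((g-1)p)$. On our curves this number
will be computed directly.

\subsection{Previous results}\label{previous}
Kontsevich and Zorich \cite[Theorem 1]{KZ} found the connected components of the
space of holomorphic differentials with a single zero. That space is a smooth
orbifold, and $\scl_g$ is its quotient by scaling, so their result reads as
follows.
\begin{quote}
\emph{For $g\geq4$, the variety $\scl_g$ is the disjoint union of three
irreducible components: $\sclhyp_g$, where $C$ is hyperelliptic, and $\sclodd_g$
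and $\scleven_g$, where $C$ is not hyperelliptic and $p$ is odd or even
respectively.}
\end{quote}
This classification gives the words ``general point'' in the theorem their
meaning. As in \cite{Bul}, we take it as known. It is the only result we use
that is not textbook material, and it plays no part in the construction.

Bullock's proof follows the method of Eisenbud and Harris \cite{EH}. He attaches
an elliptic tail with a marked torsion point to a curve of genus $g-1$, analyzes
the limit canonical series, and smooths it by a dimension count. In the even case
he also uses Cornalba's limits of theta characteristics \cite{Cor}. The existence
of points with the gaps in (2) and (3) can also be drawn from two more general
theories. One is the deformation theory of negatively graded monomial curves, due
to Pinkham \cite{Pin} and to Rim and Vitulli \cite{RV}. The other is Pflueger's
theorem on semigroups of effective weight less than $g$ \cite{Pfl}, which rests
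on limit linear series and on work of Komeda \cite{Kom}. See
\cite[Section 2.2]{Pfl} for a comparison. All of these routes pass through the
smoothing of a singular curve.

The idea of controlling gaps by the order of a torsion point comes from
\cite{EH} and \cite{Bul}. Gaps on cyclic covers are computed from divisor classes
on the base in \cite[Section 3]{Bul} and in \cite{CPZ}, and our functions
$x^jh_j$ below are in the same spirit. The nearest relatives of our curves are
those of Farkas and Tarasca \cite{FT}, who build on Treibich \cite{Tre}. Theirs
are Brill--Noether general curves of genus $g$, lying with degree $g$ over an
elliptic curve in the ruled surface attached to a non-torsion line bundle of
degree zero. We arrived at our equation by making that line bundle torsion and
keeping three terms in the equation of the curve. The ruled surface is not needed
in the proof.

\section{General subcanonical points}\label{generalcase}

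In terms of ramification sequences, the statement to be proved is the following.

\begin{thm}\label{mainresult}
For every $g\geq4$, the ramification sequence is
\begin{enumerate}
\item $0,1,2,\ldots,g-1$ at every point of $\sclhyp_g$,
\item $0,\ldots,0,0,g-1$ on a dense open subset of $\sclodd_g$, and
\item $0,\ldots,0,1,g-1$ on a dense open subset of $\scleven_g$.
\end{enumerate}
\end{thm}

Part (1) is classical. The hyperelliptic involution acts by $-1$ on holomorphic
differentials, so it fixes any subcanonical point $p$. Then $2$ is a non-gap at
$p$, and so is every positive even number. The $g$ gaps must therefore be
$1,3,\ldots,2g-1$.

For the other two parts, put
\[
U_n=\{(C,p)\in\mathcal{M}_{g,1}:\ h^0((n-1)p)=1\}.
\]
This is the locus where $1,\ldots,n-1$ are all gaps, and it is Zariski open by
upper semicontinuity of $h^0$. The next lemma will show that $U_g$ meets
$\sclodd_g$ and that $U_{g-1}$ meets $\scleven_g$.

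\begin{lem}\label{construction}
Let $n\geq2$, $\eps=\pm1$ and $m=n+\eps$. There is a smooth connected curve $C$
of genus $(m+n+1)/2$ with a subcanonical point $p$ whose smallest non-gap is $n$.
\end{lem}

\begin{proof}
\emph{The curve.} On an elliptic curve $E=\C/\Lambda$, choose points $a,b$ whose
difference has order exactly $n$, and a function $u$ with divisor $na-nb$. Put
$c=n/m$ and
\[
\varphi(t)=t^n(t-1)^{\eps},\qquad\text{so that}\qquad
\varphi'(t)=m\,t^{n-1}(t-1)^{\eps-1}(t-c).
\]
The map $\varphi\colon\PR^1\to\PR^1$ has local degree $m$ at $\infty$, $n$ at
$0$, $2$ at $c$, and $1$ elsewhere. Since $\varphi(c)\neq0,\infty$, we may
multiply $u$ by a constant so that $\varphi(c)$ is not a branch value of $u$.
Let $C$ be the normalization of
\[
\{(e,t)\in E\times\PR^1:\ u(e)=\varphi(t)\},
\]
with projections $\pi\colon C\to E$ and $x\colon C\to\PR^1$.

At a point $(e,t)$ where $u$ and $\varphi$ have local degrees $r$ and $s$, the
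equation becomes $\xi^r=\eta^s$ in suitable local coordinates $\xi$ on $E$ and
$\eta$ on $\PR^1$. There are $d=\gcd(r,s)$ branches, each of the form
$(\xi,\eta)=(\tau^{s/d},\zeta\tau^{r/d})$ with $\zeta^s=1$. So $C$ has $d$ points
over $(e,t)$, and at each of them $\pi$ and $x$ have local degrees $s/d$ and
$r/d$. The possibilities are these.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
value of $x$ & value of $\pi$ & $(r,s)$ & loc.\ deg.\ $\pi$ & loc.\ deg.\ $x$\\
\hline
$\infty$ & $b$ & $(n,m)$ & $m$ & $n$\\
$0$ & $a$ & $(n,n)$ & $1$ & $1$\\
$1$ & $a$ if $\eps=1$, $b$ if $\eps=-1$ & $(n,1)$ & $1$ & $n$\\
$c$ & not $a$ or $b$ & $(1,2)$ & $2$ & $1$\\
other & not $a$ or $b$ & $(r,1)$ & $1$ & $r$\\
\hline
\end{tabular}
\end{center}
Because $\gcd(n,m)=1$, the function $x$ has a single pole $p$, of order $n$. It
is non-constant on every component of $C$, so every component contains $p$. Thus
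$C$ is connected, and $n$ is a non-gap at $p$.

\emph{The canonical divisor.} Let $Z$ be the sum of the points where $x=c$, and
let $dz$ be the invariant differential on $E$. By the table,
\[
(\pi^*dz)=(m-1)p+Z\qquad\text{and}\qquad (x-c)=Z-np.
\]
Therefore
\[
\omega=\frac{\pi^*dz}{x-c}\qquad\text{has divisor}\qquad (m+n-1)p.
\]
So $C$ has genus $(m+n+1)/2$ and $p$ is subcanonical.

\emph{The gaps.} Let $1\leq k\leq n-1$ and put $j=-\eps k$. The divisor
$ja-(j-1)b$ on $E$ has degree one, so it is linearly equivalent to a point $q_j$.
We have $q_j\neq b$, since $j(a-b)\not\sim0$. A function $h_j$ on $E$ with divisor
$q_j-ja+(j-1)b$ is then regular away from $a$ and $b$, and its orders at these
points satisfy
\[
v_a(h_j)\geq -j,\qquad v_b(h_j)=j-1.
\]
The function $f_k=x^j\,\pi^*h_j$ can have poles only where $x$ is $0$, $1$ or
$\infty$. We read its orders there from the table.
\begin{itemize}
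\item Where $x=0$, the order is at least $j-j=0$.
\item Where $x=1$, the order is at least $-j=k$ if $\eps=1$, and is $j-1=k-1$ if
$\eps=-1$. In both cases it is non-negative.
\item At $p$, the order is exactly $-jn+(j-1)m=\eps j-m=-k-m$.
\end{itemize}
Hence $f_k\,\omega$ is a holomorphic differential of order exactly $n-k-1$ at
$p$, and $n-k$ is a gap. As $k$ varies, we obtain the gaps $1,\ldots,n-1$.
\end{proof}

\subsection{Odd case}
Take $n=g$ and $\eps=-1$ in Lemma \ref{construction}. The resulting curve
\[
u=\frac{x^g}{x-1}
\]
has genus $g$, and $h^0((g-1)p)=1$. Since $2$ is a gap at $p$, the curve is not
hyperelliptic, by part (1). So the open subset $U_g\cap\sclodd_g$ of the
irreducible variety $\sclodd_g$ is non-empty, and hence dense.

At any point of this subset, $1,\ldots,g-1$ and $2g-1$ are gaps. These are $g$
numbers, so there are no other gaps. This proves part (2).

\subsection{Even case}
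Take $n=g-1$ and $\eps=1$. The resulting curve
\[
u=x^{g-1}(x-1)
\]
has genus $g$, with $h^0((g-2)p)=1$ and $h^0((g-1)p)=2$. As $g\geq4$, the number
$2$ is again a gap, and the curve is not hyperelliptic. So
$U_{g-1}\cap\scleven_g$ is non-empty, and hence dense in $\scleven_g$.

At any point of this subset, $1,\ldots,g-2$ and $2g-1$ are gaps. The even number
$h^0((g-1)p)$ differs from $h^0((g-2)p)=1$, so $g-1$ is a non-gap. Then $g$ is a
gap, since otherwise $(g-1)+g=2g-1$ would be a non-gap. We have found all $g$
gaps, which proves part (3) and Theorem \ref{mainresult}. \qed

\begin{Rem}
The even case also has a cyclic model. Keep $n=g-1$ and replace $\varphi$ by
$t^g$. The cover $x^g=u$ of $E$ is totally ramified at a point $q$ over $a$ and a
point $p$ over $b$, and is unramified elsewhere. Thus $(x)=(g-1)(q-p)$, and
$\pi^*dz/x$ has divisor $(2g-2)p$. For $1\leq k\leq g-2$ the function
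$x^{-k}\pi^*h_{-k}$ has polar divisor $(g+k)p$, so the smallest non-gap is $g-1$
as before. This cover is not among those of \cite[Section 3]{Bul}, where the
number of branch points is a multiple of the degree.
\end{Rem}

\section{Low genus examples}\label{lowgenus}

We illustrate the lemma with $n=3$. Let $E$ be the cubic $u^2+u=w^3$, with
$a=(0,0)$ and $b$ the point at infinity. The function $u$ has divisor $3a-3b$ and
branch values $0,-1,\infty$. The value $\varphi(c)$ is $27/4$ for $\eps=-1$ and
$-27/256$ for $\eps=1$, so $u$ needs no rescaling.

\subsection{Genus 3}
Substituting $u=x^3/(x-1)$ and $y=w(x-1)/x$ gives the plane quartic
\[
y^3=(x-1)(x^3+x-1).
\]
At its point at infinity, $x$ and $y$ have poles of orders $3$ and $4$. The gaps
are $1,2,5$, which is the odd pattern.

\subsection{Genus 4}
Substituting $u=x^3(x-1)$ and $y=w/x$ gives
\[
y^3=(x-1)(x^4-x^3+1).
\]
Here the pole orders are $3$ and $5$. The gaps are $1,2,4,7$, as at a general
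point of $\scleven_4$.

\end{document}
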